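\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Sp{\mathbb{S}^1}
\newcommand\A{\mathbf{A}}
\newcommand\LL{\mathcal{L}}
\newcommand\HH{\mathcal{H}}
\newcommand\BB{\mathcal{B}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}
\title[A short proof of decay and Strichartz estimates]
{A short proof of decay and Strichartz estimates\\ in critical electromagnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\LL$ be a planar Schr\"odinger operator with scaling-critical magnetic and
electric potentials. We show that the $L^1\to L^\infty$ norm of a function of $\LL$
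is at most a constant times that of the same function of $-\Delta$. The proof rests
on d'Alembert's formula on the circle and uses no eigenfunction asymptotics. The
decay estimates and the Klein-Gordon Strichartz estimates of Gao, Yin, Zhang and
Zheng then follow from the free decay estimates. They are obtained for every flux
and every bounded angular potential for which the angular operator is nonnegative.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{The setting and motivation}
This paper concerns the operator
\begin{equation}\label{LAa}
\LL=\LL_{\A,a}=\Big(i\nabla+\frac{\A(\hat x)}{|x|}\Big)^2+\frac{a(\hat x)}{|x|^2},
\qquad x\in\R^2\setminus\{0\},\quad \hat x=\frac{x}{|x|},
\end{equation}
where $a\in L^\infty(\Sp;\R)$ and $\A\in W^{1,\infty}(\Sp;\R^2)$ satisfies
$\A(\hat x)\cdot\hat x=0$. Write $\A=\alpha(\theta)(-\sin\theta,\cos\theta)$, and let
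$\Phi_\A=\frac1{2\pi}\int_0^{2\pi}\alpha\,d\theta$ be the flux. In polar coordinates,
\[
\LL=-\partial_r^2-\frac1r\partial_r+\frac{L}{r^2},\qquad
L=(i\partial_\theta+\alpha(\theta))^2+a(\theta).
\]
The angular operator $L$ is self-adjoint in $L^2(\Sp)$, with domain $H^2(\Sp)$, form
domain $H^1(\Sp)$ and discrete spectrum. We assume only that
\begin{equation}\label{pos}
L\geq0,
\end{equation}
and we take for $\LL$ the Friedrichs extension from $C_c^\infty(\R^2\setminus\{0\})$.
The lowest eigenvalue of $(i\partial_\theta+\alpha)^2$ is
$\min_{k\in\Z}|k-\Phi_\A|^2$. So \eqref{pos} follows from the hypothesis
$\|a_-\|_{L^\infty}<\min_{k\in\Z}|k-\Phi_\A|^2$ of \cite{GYZZ}.

Both potentials scale like the Laplacian. Strichartz estimates for the inverse-square
potential are due to Burq, Planchon, Stalker and Tahvildar-Zadeh \cite{BPST}. For
\eqref{LAa}, Fanelli, Felli, Fontelos and Primo \cite{FFFP} proved the decay of the
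Schr\"odinger flow, and Fanelli, Zhang and Zheng \cite{FZZ} treated the wave equation.

The Klein-Gordon equation was treated by Gao, Yin, Zhang and Zheng \cite{GYZZ}. They
compute the spectral measure of $\LL_{\A,0}$, derive decay by stationary phase, and
sum the frequencies with a Littlewood-Paley inequality. Adding the potential $a$ takes
three further arguments: local smoothing for the high angular modes, Hankel
transplantation for the low ones, and, at regularity $s\geq1$, a Gaussian heat kernel
bound. The last of these rests on eigenfunction asymptotics for $L$, and it requires
that $\Phi_\A\notin\frac12\Z$ or that $a$ be symmetric.

A second route has opened since. Fanelli, Su, Wang, Zhang and Zheng \cite{FSWZZ}
intertwine $\LL_{\A,a}$ with $\LL_{\A,0}$ by operators bounded on $L^p$, $1<p<\infty$,
again under a symmetry condition at half flux. D'Ancona, Gao and Zhang \cite{DGZ}
prove, for smoother coefficients and $\Phi_\A\notin\frac12\Z$, that the wave operators
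relative to $-\Delta$ are bounded on these spaces. Such results transfer the free
Strichartz estimates to $\LL$, but their proofs need fine information on the angular
spectrum together with multiplier theorems. They do not reach $L^1\to L^\infty$
bounds, since the Aharonov-Bohm wave operators are unbounded on $L^1$ and $L^\infty$
\cite{DGZ}.

Our purpose is to replace these arguments by one elementary comparison with
$-\Delta$, which handles both potentials and all fluxes at once.

\subsection{Main results}
Throughout the paper
\[
M=\sqrt{1+\LL},\qquad U(t)=e^{itM},\qquad
\|f\|_{H^s_{\A,a}}=\|M^sf\|_{L^2(\R^2)}.
\]
Fix a smooth $\phi\geq0$ supported in $[\frac12,2]$ with
$\sum_{j\in\Z}\phi(2^{-j}\lambda)=1$ for $\lambda>0$. Put
$\varphi_0(\lambda)=1-\sum_{j\geq1}\phi(2^{-j}\lambda)$, and set
$P_0=\varphi_0(\sqrt\LL)$ and $P_j=\phi(2^{-j}\sqrt\LL)$ for $j\geq1$.

\begin{definition}[Besov norms]
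For $s\in\R$,
\[
\|f\|_{\dot\BB^s_{1,1}}=\sum_{j\in\Z}2^{js}\|\phi(2^{-j}\sqrt\LL)f\|_{L^1},\qquad
\|f\|_{\BB^s_{1,1}}=\sum_{j\geq0}2^{js}\|P_jf\|_{L^1}.
\]
\end{definition}

\begin{theorem}[Decay estimates]\label{thm:disp}
Assume \eqref{pos}. For $f\in L^2(\R^2)$, $t\neq0$ and $0\leq\eta\leq1$,
\begin{align}
\|e^{it\LL}f\|_{L^\infty}&\leq C|t|^{-1}\|f\|_{L^1},\label{dis-S}\\
\|e^{it\sqrt\LL}f\|_{L^\infty}&\leq C|t|^{-1/2}\|f\|_{\dot\BB^{3/2}_{1,1}},\label{dis-w}\\
\|U(t)f\|_{L^\infty}&\leq C|t|^{-(1+\eta)/2}\|f\|_{\BB^{(3+\eta)/2}_{1,1}},\label{dis-kg}\\
\|M^{-1}U(t)f\|_{L^\infty}&\leq C|t|^{-1/2}\|f\|_{\BB^{1/2}_{1,1}}.\label{dis-kg2}
\end{align}
\end{theorem}

\begin{definition}[Admissible pairs]
Let $0\leq\eta\leq1$. The set $\Lambda_{s,\eta}$ consists of the pairs
$(q,p)\in[2,\infty]\times[2,\infty)$ such that
\begin{equation}\label{adm}
\frac2q\leq(1+\eta)\Big(\frac12-\frac1p\Big),\qquad
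s=(2+\eta)\Big(\frac12-\frac1p\Big)-\frac1q .
\end{equation}
\end{definition}

These conditions force $q>2$ and $0\leq s<\frac{2+\eta}2$, and $s=0$ occurs only for
$(q,p)=(\infty,2)$.

\begin{theorem}[Global Strichartz estimates]\label{thm:Stri}
Assume \eqref{pos}. Let $0\leq\eta,\tilde\eta\leq1$, $(q,p)\in\Lambda_{s,\eta}$,
$(\tilde q,\tilde p)\in\Lambda_{\tilde s,\tilde\eta}$ and $\sigma\geq s+\tilde s-1$.
On any interval $I\ni0$, the solution of
\[
\partial_t^2u+\LL u+u=F,\qquad u(0)=u_0,\quad\partial_tu(0)=u_1,
\]
satisfies, with a constant independent of $I$,
\begin{equation}\label{stri}
\|u\|_{L^q(I;L^p)}+\|u\|_{C(I;H^s_{\A,a})}\lesssim
\|u_0\|_{H^s_{\A,a}}+\|u_1\|_{H^{s-1}_{\A,a}}
+\|M^\sigma F\|_{L^{\tilde q'}(I;L^{\tilde p'})}.
\end{equation}
In particular, if $\tilde s\leq1-s$, the last term may be taken to be
$\|F\|_{L^{\tilde q'}(I;L^{\tilde p'})}$.
\end{theorem}

\begin{remark}
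These are Theorems 1.1 and 1.2 of \cite{GYZZ} under weaker hypotheses. The decay
estimates are stated there for $a\equiv0$. Here $a$ is merely bounded, and the whole
range $0\leq s<\frac{2+\eta}2$ is covered with no condition on the flux or on the
symmetry of $a$.
\end{remark}

\begin{remark}\label{rem:misprints}
Two indices in the arXiv version of \cite{GYZZ} must be corrected, because the
statements are false as printed; see Section \ref{sec:indices}.

(i) The $|t|^{-1/2}$ decay of $U(t)$ is printed with $\BB^{1/2}_{1,1}$. The frequency
localized bound proved there gives $\BB^{3/2}_{1,1}$, as in \eqref{dis-kg} with
$\eta=0$. The index $\frac12$ belongs to \eqref{dis-kg2}.

(ii) The forcing pair is printed as $(\tilde q,\tilde p)\in\Lambda_{s,\eta}$, while the
proof in \cite[Section 4.3]{GYZZ} uses $\Lambda_{1-s,\eta}$. Theorem \ref{thm:Stri}
contains the latter statement, and also the printed one for $s\leq\frac12$.
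\end{remark}

\subsection{Strategy of the proof}
Let $m$ be a bounded Borel function on $[0,\infty)$ with
$\int_0^\infty|m(\lambda)|\lambda\,d\lambda<\infty$. The free operator
$m(\sqrt{-\Delta})$ has the kernel $k_m(|x-y|)$, where
\[
k_m(\rho)=\frac1{2\pi}\int_0^\infty m(\lambda)J_0(\lambda\rho)\,\lambda\,d\lambda .
\]
Both theorems come from the following statement.

\begin{proposition}[Comparison with the free operator]\label{prop:comp}
Assume \eqref{pos}. There is a constant $C=C(\A,a)$ such that, for every such $m$,
\[
\|m(\sqrt\LL)\|_{L^1\to L^\infty}\leq C\sup_{\rho\geq0}|k_m(\rho)|
=C\|m(\sqrt{-\Delta})\|_{L^1\to L^\infty}.
\]
\end{proposition}

Separation of variables writes $m(\sqrt\LL)$ as an integral of values of $k_m$ against
a geometric term $\cos(s\sqrt L)$, $0<s<\pi$, and a diffractive term
$\sin(\pi\sqrt L)e^{-s\sqrt L}$, $s>0$. It is enough to show that both are integrable
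in $s$. For the first this is d'Alembert's formula. The main observation is that
\emph{the second is controlled by the first}. Up to a harmless remainder, it is a
superposition of the operators $\cos((\pi\pm\tau)\sqrt L)$ with the weight
$\tau/(s^2+\tau^2)$, and the integral of this weight in $s$ does not depend on $\tau$.

The representation itself is not new. It comes from Cheeger and Taylor \cite{CT}, and
it appears in this form in \cite[Section 5]{GYZZ} and, on cones of higher dimension, in
the work of Jia and Zhang \cite{JZ1,JZ2}. Those papers estimate the two terms by
eigenfunction asymptotics or by parametrices. When $a\equiv0$, Proposition
\ref{prop:comp} can be read off the explicit kernel of \cite{GYZZ}, which is modelled
on \cite{Z}. Expressing a function of an operator through its wave group is a standard
device \cite{CGT}. To our knowledge, its use in Lemma \ref{lem:diff} is new, and so is
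Proposition \ref{prop:comp} for general $a$.

The remaining steps are classical, and we include their proofs. Section \ref{sec:disp}
uses the free decay estimates \cite{B,GV}. Section \ref{sec:stri} uses the $TT^*$
argument \cite{GV,KT} and sums the frequencies by a pointwise inequality of Hedberg's
type \cite{H}. This step is a form of the familiar summation by real interpolation
(compare \cite[Section 2.3]{BHLNS}), and it removes the need for Littlewood-Paley
theory. No result of \cite{GYZZ,FFFP,FZZ,FSWZZ} is used.

\section{Comparison with the free operator}\label{sec:comp}

\subsection{Functional calculus}
Let $(\psi_k)_{k\geq1}$ be an orthonormal basis of $L^2(\Sp)$ with
$L\psi_k=\nu_k^2\psi_k$ and $\nu_k\geq0$. The Hankel transform
$\HH_\nu h(\lambda)=\int_0^\infty J_\nu(\lambda r)h(r)\,r\,dr$ is a unitary involution
of $L^2(r\,dr)$. It turns the Friedrichs extension of
$-\partial_r^2-r^{-1}\partial_r+\nu^2r^{-2}$ into multiplication by $\lambda^2$. Hence
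\begin{equation}\label{funct}
m(\sqrt\LL)f=\sum_k\HH_{\nu_k}\big(m\,\HH_{\nu_k}f_k\big)(r)\,\psi_k(\theta)
\qquad\text{for}\quad f=\sum_kf_k(r)\psi_k(\theta);
\end{equation}
see \cite[Chapter 8, Section 8]{Taylor} or \cite[Section 2]{DGZ}.

For $r_1,r_2>0$ set
\[
d_s=(r_1^2+r_2^2-2r_1r_2\cos s)^{1/2},\qquad
\tilde d_s=(r_1^2+r_2^2+2r_1r_2\cosh s)^{1/2}.
\]
We use the classical product formula, valid for $\nu\geq0$,
\begin{equation}\label{prod}
\pi J_\nu(\lambda r_1)J_\nu(\lambda r_2)=\int_0^\pi J_0(\lambda d_s)\cos(s\nu)\,ds
-\int_0^\infty J_0(\lambda\tilde d_s)\sin(\pi\nu)e^{-s\nu}\,ds.
\end{equation}
To check it, recall the integrals of Weber and Schl\"afli
\cite[\S13.31 and \S6.22]{W}: for $t>0$ and $z=r_1r_2/2t$,
\begin{align*}
\int_0^\infty e^{-t\lambda^2}J_\nu(\lambda r_1)J_\nu(\lambda r_2)\,\lambda\,d\lambda
&=\frac1{2t}e^{-(r_1^2+r_2^2)/4t}I_\nu(z),\\
\pi I_\nu(z)&=\int_0^\pi e^{z\cos s}\cos(s\nu)\,ds
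-\int_0^\infty e^{-z\cosh s}\sin(\pi\nu)e^{-s\nu}\,ds.
\end{align*}
Since $\int_0^\infty e^{-t\lambda^2}J_0(\lambda d)\lambda\,d\lambda=e^{-d^2/4t}/2t$,
the two sides of \eqref{prod} have the same Laplace transform in $\lambda^2$. Both are
bounded and continuous, so they agree.

\subsection{Two estimates on the circle}
In this subsection $f,g\in C^\infty(\Sp)$, and norms and inner products are taken on
$\Sp$. Put
\[
w(\tau)=\langle\cos(\tau\sqrt L)f,g\rangle .
\]

\begin{lemma}[The geometric term]\label{lem:geo}
We have $\int_0^{2\pi}|w(\tau)|\,d\tau\leq C\|f\|_{L^1}\|g\|_{L^1}$.
\end{lemma}

\begin{proof}
Regard $u(\tau)=\cos(\tau\sqrt L)f$ as a periodic function of $\theta\in\R$, and let
$v=e^{-i\int_0^\theta\alpha}u$. Then $|v|=|u|$, and
\[
\partial_\tau^2v-\partial_\theta^2v=-av,\qquad\partial_\tau v(0)=0.
\]
D'Alembert's formula gives
\[
v(\tau,\theta)=\frac{v(0,\theta+\tau)+v(0,\theta-\tau)}2
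-\frac12\int_0^\tau\!\!\int_{|\theta'-\theta|\leq\tau-\tau'}
a(\theta')v(\tau',\theta')\,d\theta'd\tau'.
\]
For $0\leq\tau\leq2\pi$ the inner integral covers at most two periods, so
\begin{equation}\label{dal}
|u(\tau,\theta)|\leq\frac{|f(\theta+\tau)|+|f(\theta-\tau)|}2
+\|a\|_{L^\infty}\int_0^\tau\|u(\tau')\|_{L^1}\,d\tau'.
\end{equation}
Integrating \eqref{dal} in $\theta$ and applying Gronwall's lemma, we get
$\|u(\tau)\|_{L^1}\leq C\|f\|_{L^1}$ on $[0,2\pi]$. Integrating \eqref{dal} in $\tau$
then gives
\[
\sup_\theta\int_0^{2\pi}|u(\tau,\theta)|\,d\tau\leq C\|f\|_{L^1}.
\]
Multiply by $|g(\theta)|$ and integrate.
\end{proof}

\begin{lemma}[The diffractive term]\label{lem:diff}
We have
\[
\int_0^\infty\big|\langle\sin(\pi\sqrt L)e^{-s\sqrt L}f,g\rangle\big|\,ds
\leq C\|f\|_{L^1}\|g\|_{L^1}.
\]
\end{lemma}

\begin{proof}
We start from the elementary Fourier integral
\[
e^{-s\nu}=\frac2\pi\int_0^\infty\frac{\tau}{s^2+\tau^2}\sin(\tau\nu)\,d\tau,
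\qquad s,\nu>0 .
\]
Take a smooth $\zeta$ with $0\leq\zeta\leq1$, $\zeta=1$ on $[0,1]$ and $\zeta=0$ on
$[2,\infty)$. Split the integral with $\zeta$ and multiply by $\sin(\pi\nu)$:
\begin{equation}\label{split}
\sin(\pi\nu)e^{-s\nu}=\frac1\pi\int_0^2\frac{\tau\,\zeta(\tau)}{s^2+\tau^2}
\big[\cos((\pi-\tau)\nu)-\cos((\pi+\tau)\nu)\big]\,d\tau+R_s(\nu),
\end{equation}
where
\[
R_s(\nu)=\frac2\pi\sin(\pi\nu)\int_1^\infty b_s(\tau)\sin(\tau\nu)\,d\tau,\qquad
b_s(\tau)=(1-\zeta(\tau))\frac{\tau}{s^2+\tau^2}.
\]
The identity \eqref{split} also holds at $\nu=0$, with $R_s(0)=0$. We apply it with
$\nu=\sqrt L$.

Since $\int_0^\infty\tau(s^2+\tau^2)^{-1}ds=\pi/2$ for every $\tau>0$, the first term
of \eqref{split} contributes at most
\[
\frac12\int_0^2\big(|w(\pi-\tau)|+|w(\pi+\tau)|\big)\,d\tau
\leq\frac12\int_0^{2\pi}|w(\tau)|\,d\tau,
\]
which Lemma \ref{lem:geo} controls.

For the remainder, write $\tau/(s^2+\tau^2)=\operatorname{Re}(\tau+is)^{-1}$. This shows
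that $|b_s''|\lesssim(1+s)^{-2}$ on $[1,2]$ and $|b_s''|\leq2(s^2+\tau^2)^{-3/2}$ on
$[2,\infty)$. Two integrations by parts therefore give
\[
|R_s(\nu)|\leq\nu^{-2}\|b_s''\|_{L^1(1,\infty)}\lesssim\nu^{-2}(1+s)^{-2},
\qquad\nu>0 .
\]
The nonzero $\nu_k$ are bounded away from $0$, so
$|R_s(\nu_k)|\lesssim(1+s)^{-2}(1+\nu_k^2)^{-1}$ for all $k$. By the Cauchy-Schwarz
inequality,
\[
|\langle R_s(\sqrt L)f,g\rangle|\lesssim
(1+s)^{-2}\|(1+L)^{-1/2}f\|_{L^2}\|(1+L)^{-1/2}g\|_{L^2}.
\]
The operator $(1+L)^{-1/2}$ maps $L^2$ to $H^1(\Sp)\subset L^\infty$, and hence, by
duality, $L^1$ to $L^2$. So the right side is at most
$C(1+s)^{-2}\|f\|_{L^1}\|g\|_{L^1}$, which is integrable in $s$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:comp}}
Let $f,g\in C_c^\infty(\R^2\setminus\{0\})$, and write $f(r)$, $g(r)$ for the functions
$f(r,\cdot)$, $g(r,\cdot)$ on $\Sp$. By \eqref{funct},
$\langle m(\sqrt\LL)f,g\rangle$ equals
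\[
\sum_k\iiint m(\lambda)J_{\nu_k}(\lambda r_1)J_{\nu_k}(\lambda r_2)
f_k(r_2)\overline{g_k(r_1)}\,\lambda r_1r_2\,d\lambda\,dr_1dr_2 .
\]
Insert \eqref{prod}, integrate in $\lambda$ and sum in $k$. Fubini's theorem applies,
because $|J_\nu|\leq1$, $\int_0^\infty|\sin(\pi\nu)|e^{-s\nu}ds\leq\pi$ and
$\sum_k|f_k(r_2)g_k(r_1)|\leq\|f(r_2)\|_{L^2}\|g(r_1)\|_{L^2}$. We obtain
\begin{equation}\label{repr}
\begin{split}
\langle m(\sqrt\LL)f,g\rangle=2\iint\Big[&\int_0^\pi k_m(d_s)
\langle\cos(s\sqrt L)f(r_2),g(r_1)\rangle\,ds\\
-&\int_0^\infty k_m(\tilde d_s)
\langle\sin(\pi\sqrt L)e^{-s\sqrt L}f(r_2),g(r_1)\rangle\,ds\Big]r_1r_2\,dr_1dr_2 .
\end{split}
\end{equation}
By Lemmas \ref{lem:geo} and \ref{lem:diff}, the bracket is at most
$C\sup|k_m|\,\|f(r_2)\|_{L^1(\Sp)}\|g(r_1)\|_{L^1(\Sp)}$ in modulus. Thus
\[
|\langle m(\sqrt\LL)f,g\rangle|\leq C\sup|k_m|\,\|f\|_{L^1(\R^2)}\|g\|_{L^1(\R^2)},
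\]
and the proposition follows by density and duality. \qed

\begin{remark}
Although we do not need it, \eqref{repr} also gives the heat kernel bound of
\cite[Proposition 1.2]{GYZZ} for all fluxes. Let $D$ be the distance between the
supports of $f$ and $g$. Since $\cos(s\sqrt L)$ propagates supports at unit speed, only
values $d_s\geq D$ contribute to \eqref{repr}. Likewise
$\tilde d_s\geq r_1+r_2\geq D$ whenever $f(r_2)$ and $g(r_1)$ are nonzero. So
$\sup|k_m|$ may be replaced by $\sup_{\rho\geq D}|k_m(\rho)|$. Taking
$m=e^{-t\lambda^2}$ and shrinking the supports, we get
$|e^{-t\LL}(x,y)|\leq Ct^{-1}e^{-|x-y|^2/4t}$ almost everywhere.
\end{remark}

\section{The proof of the decay estimates}\label{sec:disp}

\begin{proposition}[Frequency localized decay]\label{prop:loc}
Let $\chi\in C^1$ be supported in $[\frac14,4]$, let
$\chi_0(|\cdot|)\in C_c^\infty(\R^2)$, and let $0\leq\eta\leq1$. Then
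\begin{align}
\|U(t)\chi_0(\sqrt\LL)\|_{L^1\to L^\infty}&\lesssim(1+|t|)^{-1},\label{low}\\
\|e^{it\sqrt\LL}\chi(\sqrt\LL/N)\|_{L^1\to L^\infty}
&\lesssim N^2(1+N|t|)^{-1/2},&&N>0,\label{wave}\\
\|U(t)\chi(\sqrt\LL/N)\|_{L^1\to L^\infty}
&\lesssim N^{2+\eta}(1+N|t|)^{-(1+\eta)/2},&&N\geq1.\label{high}
\end{align}
The constants in \eqref{wave} and \eqref{high} depend on $\chi$ only through
$\|\chi\|_{C^1}$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:comp} it suffices to bound the free kernels. For \eqref{low},
the free kernel is the Fourier transform of a smooth, compactly supported density on
the hyperboloid $\{(\xi,\sqrt{1+|\xi|^2})\}\subset\R^3$. This surface has nonzero
Gaussian curvature, so the transform is $O((1+|t|)^{-1})$
\cite[Chapter VIII, \S3]{Stein}.

For \eqref{wave} and \eqref{high}, let $\omega(\lambda)$ be $\lambda$ and
$\sqrt{1+\lambda^2}$ respectively. Recall from \cite[Theorem 1.2.1]{Sogge} that
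$J_0(r)=\sum_\pm e^{\pm ir}a_\pm(r)$ with
$|a_\pm(r)|+r|a_\pm'(r)|\lesssim(1+r)^{-1/2}$. The free kernel at distance $\rho$ is
thus $\frac{N^2}{2\pi}\sum_\pm K_\pm$, where
\[
K_\pm=\int_{1/4}^4e^{i\Psi(\lambda)}b(\lambda)\,d\lambda,\qquad
\Psi=t\omega(N\lambda)\pm N\rho\lambda,\qquad
b=a_\pm(N\rho\lambda)\chi(\lambda)\lambda,
\]
and $\|b\|_{C^1}\lesssim(1+N\rho)^{-1/2}$. The bound $|K_\pm|\lesssim1$ settles the case
$N|t|\leq1$, so let $N|t|\geq1$. We use van der Corput's lemma
\cite[Chapter VIII, \S1]{Stein}: if $|\Psi^{(l)}|\geq\kappa$, where $l=2$, or $l=1$ and
$\Psi'$ is monotone, then $|K_\pm|\lesssim\kappa^{-1/l}\|b\|_{C^1}$.

If $\rho\leq|t|/10$, then $\Psi'$ is monotone and $|\Psi'|\geq N|t|/10$, since
$\omega'(N\lambda)\geq\frac15$. Hence $|K_\pm|\lesssim(N|t|)^{-1}$, which is better than
either claim.

If $\rho>|t|/10$, then $\|b\|_{C^1}\lesssim(N|t|)^{-1/2}$, which proves \eqref{wave}. In
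the Klein-Gordon case we also have
$|\Psi''|=|t|N^2(1+N^2\lambda^2)^{-3/2}\gtrsim|t|/N$. Therefore
\[
|K_\pm|\lesssim(N|t|)^{-1/2}\min\{1,(|t|/N)^{-1/2}\}
\leq(N|t|)^{-1/2}(|t|/N)^{-\eta/2}=N^\eta(N|t|)^{-(1+\eta)/2},
\]
which proves \eqref{high}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:disp}]
For $m=e^{-z\lambda^2}$ with $\operatorname{Re}z>0$ we have
$k_m(\rho)=(4\pi z)^{-1}e^{-\rho^2/4z}$. Proposition \ref{prop:comp} gives
$\|e^{-z\LL}\|_{L^1\to L^\infty}\leq C/|z|$, and \eqref{dis-S} follows on letting
$z\to-it$.

Choose $\chi=1$ on $[\frac12,2]$ and $\chi_0=1$ on $[0,2]$. Applying \eqref{low} to
$P_0f$, and \eqref{high} with $N=2^j$ to $P_jf$, we find
\[
\|U(t)P_jf\|_{L^\infty}\lesssim|t|^{-(1+\eta)/2}\,2^{j(3+\eta)/2}\|P_jf\|_{L^1},
\qquad j\geq0.
\]
Summing in $j$ gives \eqref{dis-kg}. For \eqref{dis-kg2}, take $\eta=0$ and absorb
$M^{-1}$ in the cutoffs. This gains a factor $2^{-j}$, because
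$N(1+N^2\lambda^2)^{-1/2}\chi(\lambda)$ is bounded in $C^1$ for $N\geq1$. Finally,
$\LL$ has no kernel by \eqref{funct}, so $f=\sum_{j\in\Z}\phi(2^{-j}\sqrt\LL)f$ in
$L^2$, and \eqref{dis-w} follows from \eqref{wave} in the same way.
\end{proof}

\section{Proof of Theorem \ref{thm:Stri}}\label{sec:stri}

We may take $I=\R$, extending $F$ by zero. We write $L^qL^p$ for $L^q(\R;L^p(\R^2))$.

\subsection{Frequency localized estimates}
Let $(q,p)\in\Lambda_{s,\eta}$ and $\gamma=\frac12-\frac1p$. Apply \eqref{low} and
\eqref{high} with the cutoffs $\varphi_0^2$ and $\phi^2$, and interpolate with the
$L^2$ bound. By \eqref{adm}, for all $j\geq0$,
\[
\|U(t)P_j^2\|_{L^{p'}\to L^p}\lesssim2^{2j(2+\eta)\gamma}(1+2^j|t|)^{-(1+\eta)\gamma}
\leq2^{2js}|t|^{-2/q}.
\]
Convolution with $|t|^{-2/q}$ maps $L^{q'}(\R)$ to $L^q(\R)$. This is the
Hardy-Littlewood-Sobolev inequality if $2<q<\infty$, and it is trivial if $q=\infty$.
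So the operator $T_jf=U(t)P_jf$ satisfies
$\|T_jT_j^*\|_{L^{q'}L^{p'}\to L^qL^p}\lesssim2^{2js}$. Let $E_j$ be the spectral
projection of $\sqrt\LL$ onto $[0,2]$ if $j=0$, and onto $[2^{j-1},2^{j+1}]$ if
$j\geq1$. Since $P_j=P_jE_j$, we conclude that
\begin{equation}\label{locstri}
\|U(t)P_jf\|_{L^qL^p}\lesssim2^{js}\|E_jf\|_{L^2},\qquad
(q,p)\in\Lambda_{s,\eta},\quad j\geq0.
\end{equation}

\subsection{Homogeneous estimates}
We claim that
\begin{equation}\label{hom}
\|U(t)f\|_{L^qL^p}\lesssim\|f\|_{H^s_{\A,a}},\qquad(q,p)\in\Lambda_{s,\eta}.
\end{equation}
For $(q,p)=(\infty,2)$ this is unitarity. Otherwise $s>0$ and $0<\gamma<\frac12$. Choose
$0<\varepsilon<1$ with $(1+\varepsilon)\gamma<\frac12$, put $\delta=\varepsilon s>0$,
and define
\[
\frac1{q_\pm}=\frac{1\pm\varepsilon}q,\qquad
\frac12-\frac1{p_\pm}=(1\pm\varepsilon)\gamma .
\]
The conditions \eqref{adm} are homogeneous in $(\frac1q,\gamma,s)$, so
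$(q_\pm,p_\pm)\in\Lambda_{s\pm\delta,\eta}$. Set
\[
v_j=U(t)P_jf,\qquad G_\pm=\Big(\sum_{j\geq0}2^{\mp2j\delta}|v_j|^2\Big)^{1/2}.
\]
Since $q_\pm,p_\pm\geq2$, Minkowski's inequality and \eqref{locstri} give
\[
\|G_\pm\|^2_{L^{q_\pm}L^{p_\pm}}
\leq\sum_j2^{\mp2j\delta}\|v_j\|^2_{L^{q_\pm}L^{p_\pm}}
\lesssim\sum_j2^{2js}\|E_jf\|_{L^2}^2\lesssim\|f\|^2_{H^s_{\A,a}}.
\]
At each point $(t,x)$ we have $|v_j|\leq\min\{2^{j\delta}G_+,2^{-j\delta}G_-\}$. Summing
the two geometric series, which meet where $2^{2j\delta}=G_-/G_+$, we get
\[
|U(t)f|\leq\sum_j|v_j|\leq C_\delta\,G_+^{1/2}G_-^{1/2}.
\]
The point $(\frac1q,\frac1p)$ is the midpoint of the two points
$(\frac1{q_\pm},\frac1{p_\pm})$, so H\"older's inequality yields \eqref{hom}.

\subsection{Inhomogeneous estimates}
The solution is
\[
u(t)=\cos(tM)u_0+\frac{\sin(tM)}Mu_1+\int_0^t\frac{\sin((t-\tau)M)}MF(\tau)\,d\tau.
\]
The first two terms satisfy \eqref{stri}, by \eqref{hom} and unitarity. For the third,
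let $G=M^\sigma F$. The dual of \eqref{hom} for the pair $(\tilde q,\tilde p)$ bounds
$\int M^{-\tilde s}U(\mp\tau)G(\tau)\,d\tau$ in $L^2$. As $s-1-\sigma\leq-\tilde s$, it
follows that, for every interval $J$,
\begin{equation}\label{dual}
\Big\|\int_JM^{-1-\sigma}U(\mp\tau)G(\tau)\,d\tau\Big\|_{H^s_{\A,a}}
\lesssim\|G\|_{L^{\tilde q'}(J;L^{\tilde p'})}.
\end{equation}
This gives the bound in $H^s_{\A,a}$, and also continuity in time since
$\tilde q'<\infty$. Combining \eqref{dual} with \eqref{hom},
\[
\Big\|\int_\R K(t-\tau)G(\tau)\,d\tau\Big\|_{L^qL^p}
\lesssim\|G\|_{L^{\tilde q'}L^{\tilde p'}},\qquad K(t)=M^{-1-\sigma}\sin(tM).
\]
The Christ-Kiselev lemma (\cite{CK}, \cite[Lemma 2.4]{Tao}) states that such a bound,
for a continuous operator-valued kernel and $\tilde q'<q$, persists when the integral
is restricted to $\tau<t$. Here $\tilde q'<2<q$. To have a continuous kernel, multiply
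$K$ by $\varphi_0^2(\sqrt\LL/R)$. By Proposition \ref{prop:comp} and $TT^*$, the
operator $\varphi_0(\sqrt\LL/R)$ maps $L^{\tilde p'}$ to $L^2$ and $L^2$ to $L^p$, so the
new kernel is norm continuous from $L^{\tilde p'}$ to $L^p$. The bounds above are
uniform in $R$, and Fatou's lemma removes the cutoff. Applying the result to
$\mathbf 1_{\tau>0}G$, and reversing time for $t<0$, we obtain \eqref{stri}. \qed

\section{The two corrected indices}\label{sec:indices}

This section justifies Remark \ref{rem:misprints} and plays no part in the proofs. Let
$f=(\HH_{\nu_1}h)(r)\psi_1(\theta)$ with $0\neq h\in C_c^\infty((1,2))$. For smooth $m$,
the function $m(\sqrt\LL)f$ is bounded, and it decays rapidly, as one sees by
integrating by parts with Bessel's equation. Put $f_N=f(N\,\cdot)$ with $N=2^j\geq2$.
By homogeneity, $m(\sqrt\LL)f_N=(m(N\sqrt\LL)f)(N\,\cdot)$.

(i) We have $\|f_N\|_{\BB^\beta_{1,1}}\simeq N^{\beta-2}$. On the other hand,
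$\|U(1/N)f_N\|_{L^\infty}=\|e^{i\sqrt{N^{-2}+\LL}}f\|_{L^\infty}$ is bounded below,
because these functions converge in $L^2$ to $e^{i\sqrt\LL}f\neq0$. Hence an estimate
$\|U(t)f\|_{L^\infty}\lesssim|t|^{-1/2}\|f\|_{\BB^\beta_{1,1}}$ forces
$\beta\geq\frac32$.

(ii) Take $u_0=u_1=0$ and $F=\mathbf 1_{[0,1/N]}(t)f_N$. Then
$u(1/N)=M^{-2}(1-\cos(M/N))f_N$, and $1\leq M/N\leq3$ on the spectral support of $f_N$.
Thus
\[
\|u(1/N)\|_{H^s_{\A,a}}\simeq N^{s-3},\qquad
\|F\|_{L^{\tilde q'}L^{\tilde p'}}\simeq N^{-3+1/\tilde q+2/\tilde p}.
\]
So \eqref{stri} with $\sigma=0$ forces $s\leq\frac1{\tilde q}+\frac2{\tilde p}$. For
$(\tilde q,\tilde p)\in\Lambda_{s,0}$ this reads $s\leq\frac12$. For
$(\tilde q,\tilde p)\in\Lambda_{s,\eta}$ with $s\geq1$ it never holds, since then
$\frac1{\tilde q}+\frac2{\tilde p}<1$.

\begin{thebibliography}{99}

\bibitem{BHLNS} N. Bez, Y. Hong, S. Lee, S. Nakamura and Y. Sawano, On the Strichartz
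estimates for orthonormal systems of initial data with regularity, arXiv:1708.05588.

\bibitem{B} P. Brenner, On scattering and everywhere defined scattering operators for
nonlinear Klein-Gordon equations, J. Differential Equations 56 (1985), 310--344.

\bibitem{BPST} N. Burq, F. Planchon, J. Stalker and A. S. Tahvildar-Zadeh, Strichartz
estimates for the wave and Schr\"odinger equations with the inverse-square potential,
J. Funct. Anal. 203 (2003), 519--549.

\bibitem{CGT} J. Cheeger, M. Gromov and M. Taylor, Finite propagation speed, kernel
estimates for functions of the Laplace operator, and the geometry of complete
Riemannian manifolds, J. Differential Geom. 17 (1982), 15--53.

\bibitem{CT} J. Cheeger and M. Taylor, On the diffraction of waves by conical
singularities I, Comm. Pure Appl. Math. 35 (1982), 275--331.

\bibitem{CK} M. Christ and A. Kiselev, Maximal functions associated to filtrations,
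J. Funct. Anal. 179 (2001), 409--425.

\bibitem{DGZ} P. D'Ancona, X. Gao and J. Zhang, $L^p$ bounds for wave operators with
critical electromagnetic potentials, arXiv:2609.07464.

\bibitem{FFFP} L. Fanelli, V. Felli, M. A. Fontelos and A. Primo, Time decay of scaling
invariant electromagnetic Schr\"odinger equations on the plane, Comm. Math. Phys. 337
(2015), 1515--1533.

\bibitem{FSWZZ} L. Fanelli, X. Su, Y. Wang, J. Zhang and J. Zheng, Intertwining
operators beyond the Stark effect, arXiv:2412.04406.

\bibitem{FZZ} L. Fanelli, J. Zhang and J. Zheng, Dispersive estimates for 2D-wave
equations with critical potentials, Adv. Math. 400 (2022), 108333.

\bibitem{GYZZ} X. Gao, Z. Yin, J. Zhang and J. Zheng, Decay and Strichartz estimates in
critical electromagnetic fields, J. Funct. Anal. 282 (2022), 109350. Our references
are to the version arXiv:2003.03086.

\bibitem{GV} J. Ginibre and G. Velo, Time decay of finite energy solutions of the
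nonlinear Klein-Gordon and Schr\"odinger equations, Ann. Inst. H. Poincar\'e Phys.
Th\'eor. 43 (1985), 399--442.

\bibitem{H} L. I. Hedberg, On certain convolution inequalities, Proc. Amer. Math. Soc.
36 (1972), 505--510.

\bibitem{JZ1} Q. Jia and J. Zhang, Pointwise dispersive estimates for Schr\"odinger and
wave equations on conical singular spaces, arXiv:2411.16029.

\bibitem{JZ2} Q. Jia and J. Zhang, Decay and Strichartz estimates for critical
electromagnetic wave equations on conic manifolds, arXiv:2506.09635.

\bibitem{KT} M. Keel and T. Tao, Endpoint Strichartz estimates, Amer. J. Math. 120
(1998), 955--980.

\bibitem{Sogge} C. D. Sogge, Fourier Integrals in Classical Analysis, Cambridge
University Press, 1993.

\bibitem{Stein} E. M. Stein, Harmonic Analysis, Princeton University Press, 1993.

\bibitem{Tao} T. Tao, Nonlinear Dispersive Equations, CBMS Regional Conference Series
106, American Mathematical Society, 2006.

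\bibitem{Taylor} M. Taylor, Partial Differential Equations II, Springer, 1996.

\bibitem{W} G. N. Watson, A Treatise on the Theory of Bessel Functions, 2nd ed.,
Cambridge University Press, 1944.

\bibitem{Z} J. Zhang, Resolvent and spectral measure for Schr\"odinger operators on flat
Euclidean cones, arXiv:2010.12838.

\end{thebibliography}
\end{document}
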